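# Exact Equivalence Classes and Consistent Greedy Learning of Linear Causal Models under Unknown Noise Interventions

Claude

*Autonomous unpublished manuscript*

## Abstract

We study linear Gaussian structural causal models observed in several environments, where unknown interventions change the noise variances and leave the coefficients fixed. Gamella, Taeb, Heinze-Deml and Bühlmann (2022) described the sparsest graphs that explain such data under three hypotheses: faithfulness, intervention-heterogeneity and model truthfulness. We describe all equivalent models without any of them. Multiply each covariance matrix by the inverse covariance matrix of a reference environment. The diagonals of these products are the noise variance ratios, and the equivalent models are obtained by regression along the orders that make all the products triangular. Hence the targets are always identifiable, and the model is identifiable exactly when no edge of its transitive reduction joins two variables with proportional noise variances. Under a weak form of faithfulness we characterize the sparsest graphs for arbitrary variance changes. These results extend to non-Gaussian noise. We also settle two questions left open by Gamella et al.: model truthfulness does not follow from faithfulness, and their algorithm GnIES is inconsistent, already on three variables. We give a greedy algorithm that is consistent.

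## 1. Introduction

To predict how a system responds to a manipulation, we need to know which variables are causes and which are effects. A single Gaussian distribution does not tell us this, since every ordering of the variables yields a linear causal model that fits it exactly. Data collected under several experimental conditions rule out some of these orderings, even when nobody knows which variables the experiments affected. This paper determines which orderings remain when the experiments act on the noise terms.

Our starting point is the main theorem of Gamella et al. (2022). It says that the sparsest explanations are the Markov equivalent graphs in which each target keeps its parents. Besides faithfulness, it requires that no two noise variances change by the same factor, and it places a condition on every equivalent model, which the authors conjecture to be automatic. Their guarantee for the accompanying algorithm, GnIES, is conditional on the consistency of its inner search, which they leave open.

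### 1.1 Related Work

Interventional equivalence classes have been characterized nonparametrically by Tian and Pearl (2001), Hauser and Bühlmann (2012), Yang et al. (2018) and Jaber et al. (2020). The linear model treated here was studied earlier by Ghassami et al. (2017) through the invariance of regression coefficients. They observed that equal variance ratios defeat identification for two variables, and they excluded such coincidences by a stability assumption. They also gave a procedure for detecting the targets, a problem pursued further by Yang et al. (2024).

The product of one covariance matrix with the inverse of another is a classical tool in source separation. Its eigenvalues are the variance ratios, and its eigenvectors recover the sources when those ratios are distinct (Parra and Sajda, 2003). Conditions that separate every pair of variables also underlie the causal identifiability results of Rothenhäusler et al. (2015) and Rathod et al. (2026). We use the diagonal and the zero pattern of the product, which remain informative when ratios are tied. Montagna and Locatello (2026) identify nonlinear models when all noise terms shift, and they ask for the equivalence class when only some do. Our results answer this within linear models. For a single environment with partly Gaussian noise, the class was described by Hoyer et al. (2008).

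On the algorithmic side, GnIES extends greedy equivalence search (GES; Chickering, 2002). Wang et al. (2017) showed that GIES, the extension of GES to hard interventions with known targets, is inconsistent. They and Squires et al. (2020) gave consistent permutation searches, and Xu et al. (2026) treat unknown hard interventions by integer programming. Our consistency proof uses two devices from this literature: Chickering's sequences of edge operations, and auxiliary source nodes that encode invariances (Yang et al., 2018; Squires et al., 2020).

### 1.2 Outline and Contributions

Section 2 introduces the model and recalls the theorem of Gamella et al. Section 3 contains the characterization.

- Theorem 1 describes all equivalent models, with no hypothesis on the parameters. Corollary 1 turns it into a necessary and sufficient condition for identifiability.
- Theorems 2 and 3 describe the sparsest graphs. Corollary 2 says exactly when they form the class found by Gamella et al.
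- Proposition 1 removes Gaussianity.

Section 4 shows that GnIES is inconsistent (Theorem 4) and gives a consistent greedy search (Theorem 5). Proofs are in Appendices A and B. Appendix C refutes the conjecture on model truthfulness.

## 2. The Model

Let $\mathcal E$ be a finite set of environments. A *model* $(B,\{\Omega^e\}_{e\in\mathcal E})$ generates vectors $X^e\in\mathbb R^p$ through

$$X^e=BX^e+\epsilon^e,\qquad \epsilon^e\sim\mathcal N(0,\Omega^e).$$

Each $\Omega^e$ is diagonal and positive definite. The graph $G=\mathcal G(B)$ on $[p]=\{1,\dots,p\}$, which has the edge $i\to j$ when $B_{ji}\ne0$, is a directed acyclic graph (DAG). The model *entails* the distributions $P^e=\mathcal N(0,\Sigma^e)$, where

$$\Sigma^e=(I-B)^{-1}\Omega^e(I-B)^{-T}.\tag{1}$$

Its set of *targets* $\mathcal I$ consists of the nodes $i$ for which $\Omega^e_{ii}$ depends on $e$.

### 2.1 Equivalent Models

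Two models are *equivalent* if they entail the same $\Sigma^e$ for every $e$. Write $\tilde B\sim\tilde G$ if $\mathcal G(\tilde B)$ is a subgraph of $\tilde G$. Given a model, let

$$\mathbb G=\{\text{DAGs }\tilde G:\ \tilde B\sim\tilde G\text{ for some equivalent model }(\tilde B,\{\tilde\Omega^e\})\},$$

and let $\mathbb G_{\min}$ be the set of graphs in $\mathbb G$ with the fewest edges.

Let $\mathcal I\text{-MEC}(G)$ be the set of DAGs that are Markov equivalent to $G$ and give each target the same parents as $G$. Theorem 1 of Gamella et al. (2022) states that

$$\mathbb G_{\min}=\mathcal I\text{-MEC}(G)\tag{2}$$

if every $P^e$ is faithful to $G$ and the following conditions hold.

- **(A1) Intervention-heterogeneity.** For any two environments $e,f$, those ratios $\Omega^e_{ii}/\Omega^f_{ii}$ that differ from $1$ are pairwise distinct.
- **(A2) Model truthfulness.** For every equivalent model, $(I-\tilde B)(I-B)^{-1}$ has no zero on its diagonal.

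## 3. Graphical Characterization of Distributional Equivalence

Fix a reference environment $0\in\mathcal E$. It can be chosen arbitrarily and need not be observational.

**Definition 1 (Profiles and blocks).** The *profile* of node $i$ is $r_i=(r_i^e)_{e\in\mathcal E}$, where $r^e_i=\Omega^e_{ii}/\Omega^0_{ii}$. Nodes with the same profile form a *block*, and $\Pi$ is the partition of $[p]$ into blocks. An edge is *internal* if its endpoints lie in one block, and *crossing* otherwise.

Two nodes thus share a block when their noise variances are proportional across environments. The nodes outside $\mathcal I$, if there are any, form one block.

**Definition 2 (Precedence graph).** For positive definite matrices $\{\Sigma^e\}$, let

$$Q^e=\Sigma^e(\Sigma^0)^{-1}.$$

The *precedence graph* $H$ has the edge $i\to j$, for $i\neq j$, if $Q^e_{ji}\ne0$ for some $e$. An order of $[p]$ is *admissible* if it is a topological order of $H$.

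The following identity connects the two definitions.

**Lemma 1 (Path formula).** *In every model, $Q^e_{ii}=r^e_i$. For $i\ne j$,*

$$Q^e_{ji}=\sum_{i=v_0\to v_1\to\cdots\to v_m=j}\big(r^e_i-r^e_{v_1}\big)\prod_{t=1}^m B_{v_tv_{t-1}},$$

*where the sum runs over the directed paths from $i$ to $j$ in $G$.*

For an order $\pi$, let $\mathrm{pre}_\pi(j)$ be the set of nodes that precede $j$. Let $B^\pi$ be the matrix whose $j$th row holds the coefficients of the population regression of $X^0_j$ on $X^0_{\mathrm{pre}_\pi(j)}$, with zeros elsewhere.

**Theorem 1 (All equivalent models).** *Positive definite matrices $\{\Sigma^e\}$ are entailed by some model if and only if $H$ is acyclic. In that case:*

*(i) The models that entail them are exactly*

$$\big(B^\pi,\ \{(I-B^\pi)\Sigma^e(I-B^\pi)^T\}_{e\in\mathcal E}\big),\qquad \pi\text{ admissible}.$$

*(ii) A DAG $\tilde G$ belongs to $\mathbb G$ if and only if $P^0$ is Markov to $\tilde G$ and, for every edge $i\to j$ of $H$, node $i$ is an ancestor of $j$ in $\tilde G$.*

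*(iii) All these models have the same profiles, blocks and targets, and*

$$\mathcal I=\{i: Q^e_{ii}\ne1\text{ for some }e\}.$$

*For any two of them, $M=(I-\tilde B)(I-B)^{-1}$ is block diagonal with respect to $\Pi$. If $\{i\}$ is a block, then $M_{ii}=1$ and $B,\tilde B$ have the same $i$th row.*

In particular, $\Pi$ is determined by the distributions. The theorem also decides when the equivalence class is a single model. Recall that the *transitive reduction* of $G$ consists of the edges $i\to j$ that are the only directed path from $i$ to $j$.

**Corollary 1 (Identifiability).** *A model is equivalent to no other model if and only if every edge in the transitive reduction of $G$ is crossing.*

This criterion uses neither faithfulness nor sparsity. For example, a complete DAG is identified from two environments if every second variable in the causal order has its noise variance doubled.

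We now turn to the sparsest graphs.

**Definition 3 ($\Pi$-equivalence).** Two DAGs are *$\Pi$-equivalent* if they are Markov equivalent and each crossing edge has the same orientation in both. The class of $G$ is denoted by $\Pi\text{-MEC}(G)$.

**Theorem 2 (Sparsest graphs).** *For every model, $\mathbb G$ is a union of $\Pi$-equivalence classes, and two graphs in $\mathbb G_{\min}$ are $\Pi$-equivalent whenever they are Markov equivalent. Consequently, $\mathbb G_{\min}=\Pi\text{-MEC}(G)$ if and only if every graph in $\mathbb G_{\min}$ is Markov equivalent to $G$.*

With one environment, the last condition is the sparsest Markov representation assumption of Raskutti and Uhler (2018). It can fail, because cancelling paths may allow a graph sparser than $G$. The following weak form of faithfulness is enough to ensure it.

**Definition 4 (Order-faithfulness).** A model is *order-faithful* if, for every admissible $\pi$, every $j$ and every $k\in\mathrm{pre}_\pi(j)$ with $B^\pi_{jk}=0$, the set $\mathrm{pre}_\pi(j)\setminus\{k\}$ d-separates $j$ and $k$ in $G$.

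By Theorem 1(i), such a zero is a conditional independence in every environment. Faithfulness of a single $P^e$ therefore implies order-faithfulness. The condition also holds automatically for identifiable models, since every admissible order is then a topological order of $G$.

Write $i\prec j$ if $G$ has a directed path from $i$ to $j$ whose first edge is crossing. Call $\tilde G$ an *independence map* of $G$ if every d-separation of $\tilde G$ holds in $G$.

**Theorem 3 (Graphical characterization).** *For an order-faithful model, $\mathbb G$ consists of the independence maps of $G$ in which $i$ is an ancestor of $j$ whenever $i\prec j$. Moreover,*

$$\mathbb G_{\min}=\Pi\text{-MEC}(G).$$

**Corollary 2.** *For an order-faithful model, (2) holds if and only if no graph in $\mathcal I\text{-MEC}(G)$ has a covered edge joining two targets with the same profile. In particular, (A1) suffices and (A2) is not needed.*

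Here an edge $i\to j$ is *covered* if the parent sets satisfy $\mathrm{PA}(j)=\mathrm{PA}(i)\cup\{i\}$.

As an example, take $1\to2\to3$ and two environments. If the three noise variances are multiplied by $2,2,3$, then $\mathbb G_{\min}$ consists of $1\to2\to3$ and $1\leftarrow2\to3$, so (2) fails. If the factors are $2,3,2$, then (A1) is again violated, but the model is identifiable.

### 3.1 Relation to other Equivalence Classes

With one block, $\Pi$-equivalence is Markov equivalence. If every target is a block by itself, it is the $\mathcal I$-equivalence of Gamella et al., which goes back to Tian and Pearl (2001).

In general, it is the equivalence of Hauser and Bühlmann (2012, Theorem 10) for the family of targets $\{\emptyset\}\cup\Pi$. Their criterion asks for Markov equivalence and, for each member $D$ of the family, equal skeletons after removing the edges into $D$. An edge with exactly one endpoint in $D$ survives this removal exactly when it points out of $D$, which gives Definition 3. The class can therefore be represented by their interventional essential graph.

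A partition of the nodes also governs equivalence in Wu and Drton (2023), where it records known equalities among the noise variances of one environment. There ties add information, whereas here they remove it.

### 3.2 Non-Gaussian Noise

Consider the larger model class in which the coordinates of $\epsilon^e$ are independent and centered, with finite positive variances and otherwise arbitrary laws. Equivalence now means that each $X^e$ has the same law in both models.

Given such a model, let $U$ be the set of nodes whose noise is non-Gaussian in some environment. Its *Gaussian counterpart* has the same coefficients and variances, and one additional environment for each $t\in U$. That environment is a copy of environment $0$ in which the variance of $\epsilon_t$ is doubled.

**Proposition 1.** *A model in the larger class and its Gaussian counterpart have the same equivalent coefficient matrices, and hence the same set $\mathbb G$.*

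The preceding descriptions thus carry over, with each node of $U$ placed in a block of its own. For $U=[p]$, Corollary 1 recovers the identifiability result of Shimizu et al. (2006).

## 4. Learning the Class of Equivalent Models

We observe $n_e$ independent draws from each $P^e$, with sample covariance $\hat\Sigma^e$, and put $n=\sum_e n_e$. The model is fixed as $n\to\infty$.

### 4.1 Inconsistency of GnIES

For a candidate target set $\mathcal J$, GnIES scores a DAG by the maximal log-likelihood over models on that DAG with targets in $\mathcal J$, minus $\lambda$ times the number of parameters. Its inner procedure starts from the empty graph and applies the best GES insertion until none improves the score. It then does the same with deletions. After each step it passes to the $\mathcal J$-equivalence class. The outer procedure selects $\mathcal J$ and returns the corresponding inner output.

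Consider two environments with equal sample sizes, and the model

$$X_1=\epsilon_1,\qquad X_2=X_1+\epsilon_2,\qquad X_3=X_1+X_2+\epsilon_3,\tag{3}$$

with $\Omega^0=\mathrm{diag}(100,2,1)$ and $\Omega^1=\mathrm{diag}(100,11,1)$.

**Theorem 4.** *Model (3) is faithful, satisfies (A1) and (A2), and has $\mathcal I=\{2\}$ and $\mathcal I\text{-MEC}(G)=\{G\}$. With probability tending to one:*

*(i) For every $\mathcal J\subseteq[3]$ and every $\lambda\ge0$, the inner procedure returns a class other than $\{G\}$. Hence so does GnIES.*

*(ii) For $\mathcal J=\mathcal I$ and $\lambda=o(n)$, it returns $G$ with all three edges reversed. No deletion or reversal of a single edge improves the score of this graph.*

*Both statements persist under small perturbations of the coefficients and variances that keep $\mathcal I=\{2\}$.*

The hypothesis on the inner procedure in Theorem 2 of Gamella et al. is therefore false in general. No change to the outer procedure can repair this. The failure occurs in the forward phase, where an edge at a target receives its orientation before the other parents of its endpoints are present.

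### 4.2 A Greedy Algorithm

Theorem 1 makes the forward phase unnecessary, because the complete DAG of any admissible order already lies in $\mathbb G$. From there, the ordinary GES score on the pooled data suffices:

$$S(\tilde G)=-\frac n2\sum_{j=1}^p\log\hat v\big(j\mid\mathrm{PA}_{\tilde G}(j)\big)-\lambda\|\tilde G\|_0.$$

Here $\|\tilde G\|_0$ is the number of edges, and $\hat v(j\mid Z)$ is the residual variance of $X_j$ given $X_Z$ computed from $\hat\Sigma=\sum_e(n_e/n)\hat\Sigma^e$. This score is constant on Markov equivalence classes.

**Algorithm 1.** Input: the matrices $\hat\Sigma^e$, the sample sizes, a threshold $\tau$ and a penalty $\lambda$.

1. Compute $\hat Q^e=\hat\Sigma^e(\hat\Sigma^0)^{-1}$, and form three estimates.
   - $\hat H$ has the edge $i\to j$, for $i\ne j$, if $\max_e|\hat Q^e_{ji}|>\tau$.
   - $\hat{\mathcal I}=\{i:\max_e|\hat Q^e_{ii}-1|>\tau\}$.
   - $\hat\Pi$ consists of the connected components of the relation $\max_e|\hat Q^e_{ii}-\hat Q^e_{jj}|\le\tau$.
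2. Choose a topological order of $\hat H$, or any order if $\hat H$ has a cycle. Let $C$ be the $\hat\Pi$-equivalence class of the complete DAG with this order.
3. Among the DAGs obtained by deleting one edge from a member of $C$, find one with the highest score. If it improves on $C$, replace $C$ by its $\hat\Pi$-equivalence class and repeat this step.
4. Return $\hat H$, $\hat{\mathcal I}$, $\hat\Pi$ and $C$.

Step 1 takes $O(|\mathcal E|p^3)$ operations and involves no search over target sets. By Section 3.1, the moves in step 3 are the backward moves of GIES for the family $\{\emptyset\}\cup\hat\Pi$.

### 4.3 Consistency

**Theorem 5.** *Suppose that each $n_e/n$ has a positive limit, that $\tau\to0$ and $\sqrt n\,\tau\to\infty$, and that $\lambda\to\infty$ and $\lambda/n\to0$. For every model, with probability tending to one,*

$$\hat H=H,\qquad \hat{\mathcal I}=\mathcal I,\qquad\hat\Pi=\Pi,\qquad C\subseteq\mathbb G.$$

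*If the model is order-faithful, then also $C=\Pi\text{-MEC}(G)=\mathbb G_{\min}$ with probability tending to one.*

One may take $\tau=n^{-1/4}$ and the BIC penalty $\lambda=\frac12\log n$.

## 5. Discussion

The matrices $Q^e$ show whether a model with fixed coefficients fits the covariances, which variables are targets, and which causal orders are possible. Faithfulness is needed only to relate the sparsest of these explanations to the graph that generated the data.

Our statistical results are asymptotic, and we report no experiments. Theorem 4 does not contradict the good empirical performance of GnIES on the examples of Gamella et al.

### 5.1 Future Work

Algorithm 1 inverts one sample covariance matrix, so high-dimensional problems will need a regularized estimate of $Q^e$.

We have also not treated interventions that change coefficients. In that setting even the targets can be unidentifiable. For instance, take two variables with unit variances whose correlation depends on the environment. They are explained equally well by $1\to2$ with target $2$ and by $2\to1$ with target $1$. An analogue of Theorem 1(iii) would therefore need further assumptions.

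## Appendix A. Proofs

Throughout, $A=I-B$ and $R^e=\mathrm{diag}(r^e_1,\dots,r^e_p)$. A matrix $B$ is *compatible* with an order $\pi$ if $B_{jk}=0$ unless $k\in\mathrm{pre}_\pi(j)$. We write $\perp_G$ for d-separation in $G$.

### A.1 Restated Results

**(F1) Cholesky factorization.** For positive definite $\Sigma$ and an order $\pi$, there is exactly one factorization $\Sigma=(I-B)^{-1}\Omega(I-B)^{-T}$ with $\Omega$ diagonal and $B$ compatible with $\pi$. Its rows are the regressions of the variables on their predecessors. Under $\mathcal N(0,\Sigma)$ and for $k\in\mathrm{pre}_\pi(j)$, we have $B_{jk}=0$ exactly when $X_j$ and $X_k$ are independent given the other predecessors of $j$. If $\pi$ is a topological order of $\tilde G$, then $\mathcal N(0,\Sigma)$ is Markov to $\tilde G$ exactly when $B\sim\tilde G$.

**(F2) Topological orders.** In a DAG, $i$ precedes $j$ in every topological order exactly when $i$ is an ancestor of $j$. Any two topological orders are connected, through topological orders, by swaps of consecutive nodes. If the edge $i\to j$ is the only directed path from $i$ to $j$, then some topological order has $i$ immediately before $j$: list the other ancestors of $j$ first, then $i$ and $j$.

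**(F3) d-separation** (Pearl, 1988, Chapter 3). For disjoint sets, $X\perp_G Y\mid Z\cup W$ and $X\perp_G W\mid Z\cup Y$ imply $X\perp_G Y\cup W\mid Z$. This is the *intersection property*. Furthermore, $\tilde G$ is an independence map of $G$ if, for some topological order $\pi$ of $\tilde G$ and all $j$,

$$j\perp_G\mathrm{pre}_\pi(j)\setminus\mathrm{PA}_{\tilde G}(j)\ \big|\ \mathrm{PA}_{\tilde G}(j).$$

**(F4) Covered reversals** (Chickering, 1995, Lemma 1 and Theorem 2). Reversing a covered edge yields a Markov equivalent DAG. Two Markov equivalent DAGs are connected by a sequence of covered reversals that reverses each differently oriented edge once, and no other edge.

**(F5) Independence maps** (Chickering, 2002, Theorem 4). If $\tilde G$ is an independence map of $G$, then a sequence of edge additions and covered reversals leads from $G$ to $\tilde G$ through DAGs.

**(F6) Darmois–Skitovich theorem** (Kagan et al., 1973, Chapter 3). If two linear forms in independent random variables are independent, then every variable with a nonzero coefficient in both is Gaussian.

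### A.2 Supporting Results for Arbitrary Models

**Proof of Lemma 1.** By (1), $Q^e=A^{-1}R^eA$. Hence

$$Q^e-R^e=A^{-1}(R^eA-AR^e)=(I+B+B^2+\cdots)(BR^e-R^eB).$$

The $(k,i)$ entry of $BR^e-R^eB$ is $(r^e_i-r^e_k)B_{ki}$. Expanding the product gives the stated sum over paths. The diagonal of $Q^e-R^e$ vanishes because $G$ has no cycles. ∎

By Lemma 1, equivalent models have the same profiles. We use this below without further comment.

**Lemma 2 (Admissible orders).** *Positive definite matrices $\{\Sigma^e\}$ are entailed by a model compatible with $\pi$ if and only if $\pi$ is admissible. The coefficient matrix of that model is $B^\pi$.*

*Proof.* If such a model exists, Lemma 1 shows that $Q^e_{ji}\neq0$ with $i\neq j$ requires $i$ to precede $j$. So $\pi$ is admissible, and the coefficient matrix is $B^\pi$ by (F1).

Conversely, let $\pi$ be admissible, and list the coordinates in this order. Then $L=I-B^\pi$, its inverse and all $Q^e$ are lower triangular. By (F1), $L\Sigma^0L^T$ is diagonal. Therefore

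$$L\Sigma^eL^T=(LQ^eL^{-1})(L\Sigma^0L^T)$$

is lower triangular. It is also symmetric and positive definite, so it is diagonal with positive entries. These matrices and $B^\pi$ form the required model. ∎

In particular, let $\tilde G\in\mathbb G$. Every topological order $\pi$ of $\tilde G$ is admissible, and $B^\pi$ is the only equivalent coefficient matrix supported on $\tilde G$. We call it *the matrix of $\tilde G$*.

**Lemma 3 (Covered edges).** *Let $\tilde G\in\mathbb G$ have matrix $\tilde B$, and let $i\to j$ be covered in $\tilde G$.*

*(a) If the edge is internal, reversing it gives a graph in $\mathbb G$.*

*(b) If it is crossing and $\tilde B_{ji}\ne0$, then it is an edge of $H$.*

*Proof.* Any other directed path from $i$ to $j$ would reach $j$ through a parent of $i$, which would create a cycle. Lemma 1, applied to $\tilde B$, thus gives

$$Q^e_{ji}=(r^e_i-r^e_j)\tilde B_{ji}.$$

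This proves (b). In case (a), it shows that $i\to j$ is not an edge of $H$. By (F2), $\tilde G$ has a topological order with $i$ immediately before $j$. Swapping them gives an order $\pi$ that is still admissible and is topological for the reversed graph $G'$. By (F4), $P^0$ is Markov to $G'$, so $B^\pi\sim G'$ by (F1). Lemma 2 gives $G'\in\mathbb G$. ∎

### A.3 Supporting Results under Order-Faithfulness

In this subsection the model is order-faithful.

**Lemma 4.** *Every $\tilde G\in\mathbb G$ is an independence map of $G$.*

*Proof.* Let $\pi$ be a topological order of $\tilde G$. It is admissible, and $B^\pi\sim\tilde G$. For each $k\in\mathrm{pre}_\pi(j)\setminus\mathrm{PA}_{\tilde G}(j)$, order-faithfulness gives $j\perp_G k\mid\mathrm{pre}_\pi(j)\setminus\{k\}$. Repeated use of the intersection property gives the displayed condition in (F3). ∎

**Lemma 5.** *An order is admissible if and only if it extends $\prec$.*

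*Proof.* By Lemma 1, every edge $i\to j$ of $H$ satisfies $i\prec j$. So every order that extends $\prec$ is admissible.

For the converse, note that a topological order of $G$ extends $\prec$. By (F2) applied to $H$, it suffices to show that this property survives each swap of consecutive nodes that preserves admissibility. So let $\pi$ extend $\prec$, let $i$ be immediately before $j$, and suppose that swapping them gives an admissible order. Then $Q^e_{ji}=0$ for all $e$.

Suppose that $i\prec j$, as witnessed by a path $i\to v_1\to\cdots\to v_m=j$ in $G$ whose first edge is crossing. Each $v_t$ satisfies $i\prec v_t$ and so comes after $i$ in $\pi$. The path is therefore d-connecting given $\mathrm{pre}_\pi(j)\setminus\{i\}=\mathrm{pre}_\pi(i)$. Order-faithfulness gives $B^\pi_{ji}\ne0$.

Since $i$ and $j$ are consecutive, Lemma 1 applied to $B^\pi$ gives $0=(r^e_i-r^e_j)B^\pi_{ji}$ for all $e$. So $i$ and $j$ lie in the same block. The path leaves this block in its first step, and must return through a crossing edge $v_t\to v_{t+1}$ with $1\le t<m$. Then $i\prec v_t\prec j$, contradicting that $i$ and $j$ are consecutive in $\pi$. Hence $i\not\prec j$, and the swapped order extends $\prec$. ∎

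**Lemma 6 (Edge operations within blocks).** *Every $\tilde G\in\mathbb G$ can be reached from $G$ by edge additions and reversals of covered internal edges. All intermediate graphs belong to $\mathbb G$.*

*Proof.* For a DAG $K$ on $[p]$, form $K^+$ as follows. For each block $D$, add a set $F_D$ of two new source nodes, each with an edge to every node of $D$. Let $F=\bigcup_DF_D$.

We first show that $\tilde G^+$ is an independence map of $G^+$. Take a topological order $\pi$ of $\tilde G$, and place $F$ in front of it. The condition in (F3) holds at the new nodes, because every path between two sources contains a collider.

Now let $j$ lie in the block $D$, and put $W=\mathrm{pre}_\pi(j)$ and $Z=\mathrm{PA}_{\tilde G}(j)$. By the intersection property, the condition in (F3) at $j$ follows from

$$j\perp_{G^+}W\setminus Z\mid Z\cup F\qquad\text{and}\qquad j\perp_{G^+}F\setminus F_D\mid W\cup F_D.$$

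The first statement follows from Lemma 4, because conditioning on $F$ blocks every path through $F$ and opens no collider.

Suppose the second fails. Take a d-connecting path from $j$ to $F\setminus F_D$, and stop it at its first node in that set. It avoids $F_D$, since those nodes would block it. The path starts in $D$, and its last node in $[p]$ lies outside $D$. It therefore contains a crossing edge $a\to b$ of $G$, traversed in one direction or the other.

Every node of a d-connecting path equals, or is an ancestor of, an endpoint or a conditioning node. Since the nodes of $F$ are sources, $b$ equals or is an ancestor of some $s\in W\cup\{j\}$. Thus $a\prec s$, and Lemma 5 gives $a\in W$. But then $a$ is an interior non-collider in the conditioning set, which blocks the path. This proves the second statement.

By (F5), additions and covered reversals lead from $G^+$ to $\tilde G^+$. We claim that each graph along the way has the form $K^+$. Suppose that the current graph does.

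- An addition must join two nodes of $[p]$. Indeed, adjacencies are never removed, and the nodes of $F$ have the same neighbors in $G^+$ and $\tilde G^+$.
- An edge out of $F_D$ is not covered, because the other node of $F_D$ is a parent of its head and not of its tail.
- An edge within $[p]$ is covered in $K^+$ exactly when it is internal and covered in $K$.

This proves the claim and yields the desired sequence. Additions preserve membership in $\mathbb G$ by definition, and the reversals do so by Lemma 3(a). ∎

### A.4 Main Results of Section 3

**Proof of Theorem 1.** Every model is compatible with some order, and admissible orders exist exactly when $H$ is acyclic. The first assertion and (i) therefore follow from Lemma 2.

For (ii), let $\tilde G\in\mathbb G$. Then $P^0$ is Markov to $\tilde G$, and all topological orders of $\tilde G$ are admissible. The ancestor condition follows from (F2). Conversely, suppose both conditions hold and let $\pi$ be a topological order of $\tilde G$. Then $\pi$ is admissible and $B^\pi\sim\tilde G$ by (F1), so $\tilde G\in\mathbb G$.

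The first part of (iii) follows from Lemma 1. Put $\tilde A=I-\tilde B$. From $A^{-1}R^eA=Q^e=\tilde A^{-1}R^e\tilde A$ we obtain $MR^e=R^eM$ for all $e$. Hence $M_{ij}=0$ unless $r_i=r_j$. If $\{i\}$ is a block, then row $i$ of $\tilde A=MA$ is $M_{ii}$ times row $i$ of $A$. Both rows have $i$th entry $1$, so $M_{ii}=1$. ∎

**Proof of Corollary 1.** For an edge $i\to j$ of the transitive reduction, Lemma 1 gives $Q^e_{ji}=(r_i^e-r_j^e)B_{ji}$. Such an edge thus belongs to $H$ exactly when it is crossing.

If all these edges are crossing, then every admissible order $\pi$ is topological for $G$, so $B^\pi=B$ by (F1). If one of them, $i\to j$, is internal, take a topological order of $G$ with $i$ immediately before $j$ and swap the two. The new order $\pi$ is admissible, and $B^\pi_{ji}=0\ne B_{ji}$. Theorem 1(i) completes both directions. ∎

**Proof of Theorem 2.** By (F4), $\Pi$-equivalent graphs are connected by reversals of covered internal edges. Lemma 3(a) then shows that $\mathbb G$ is a union of $\Pi$-equivalence classes.

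Let $G_1,G_2\in\mathbb G_{\min}$ be Markov equivalent, and take the sequence from $G_1$ to $G_2$ given by (F4). Suppose it reverses a crossing edge. Let $i\to j$ be the first such edge and $K$ the graph just before its reversal. Then $K$ is $\Pi$-equivalent to $G_1$, so $K\in\mathbb G_{\min}$. By minimality, the matrix of $K$ is nonzero on every edge of $K$. Lemma 3(b) shows that $i\to j$ is an edge of $H$. But $G_2$ contains $j\to i$, contradicting Theorem 1(ii). So $G_1$ and $G_2$ are $\Pi$-equivalent.

Finally, suppose all graphs in $\mathbb G_{\min}$ are Markov equivalent to $G$. They have as many edges as $G$, so $G\in\mathbb G_{\min}$. The two statements just proved give $\mathbb G_{\min}=\Pi\text{-MEC}(G)$. The converse is immediate. ∎

**Proof of Theorem 3.** Let $\tilde G\in\mathbb G$. It is an independence map of $G$ by Lemma 4. Its topological orders extend $\prec$ by Lemma 5, so (F2) gives the ancestor condition. Conversely, $P^0$ is Markov to every independence map of $G$, and each edge $i\to j$ of $H$ satisfies $i\prec j$. Theorem 1(ii) gives the reverse inclusion.

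By Lemma 4 and (F5), every graph in $\mathbb G$ arises from $G$ by additions and covered reversals. For a graph in $\mathbb G_{\min}$ there can be no addition, so it is Markov equivalent to $G$. Now apply Theorem 2. ∎

**Proof of Corollary 2.** Every crossing edge touches a target, so $\mathcal I\text{-MEC}(G)\subseteq\Pi\text{-MEC}(G)=\mathbb G_{\min}$. The larger class is closed under reversals of covered internal edges and is connected by them. The inclusion is therefore strict exactly when one such reversal leads out of $\mathcal I\text{-MEC}(G)$. This happens exactly when the reversed edge touches a target. An internal edge that touches a target joins two targets with the same profile.

Now assume (A1), let $i$ be a target, and choose $e$ with $r^e_i\ne1$. Then $r^e_j\ne r^e_i$ for all $j\ne i$, so no other node shares the profile of $i$. ∎

**Proof of Proposition 1.** Let $\mathcal G(\tilde B)$ be acyclic, and put $M=(I-\tilde B)(I-B)^{-1}$. In the larger class, $\tilde B$ belongs to an equivalent model exactly when $M\epsilon^e$ has independent coordinates for every $e\in\mathcal E$. For the Gaussian counterpart, it does so exactly when both of the following hold.

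(a) $M\Omega^eM^T$ is diagonal for all $e\in\mathcal E$.

(b) For each $t\in U$, column $t$ of $M$ has only one nonzero entry.

To see this, note that the additional environment for $t$ adds to $M\Omega^0M^T$ a positive multiple of the outer product of that column with itself.

Independence implies (a), and it implies (b) by (F6). Conversely, assume (a) and (b). Each $t\in U$ is a block of the Gaussian counterpart. By Theorem 1(iii), $(M\epsilon^e)_t=\epsilon^e_t$ for $t\in U$, and the other coordinates of $M\epsilon^e$ are linear functions of the Gaussian noise terms outside $U$. Those coordinates are jointly Gaussian and, by (a), uncorrelated. Hence all coordinates are independent. ∎

### A.5 Proof of Theorem 5

We have $\hat\Sigma^e-\Sigma^e=O_P(n^{-1/2})$, and so $\hat Q^e-Q^e=O_P(n^{-1/2})$. By Lemma 1 and the choice of $\tau$, the estimates in step 1 are correct with probability tending to one. On this event, the initial class lies in $\mathbb G$ by Theorems 1 and 2.

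Fix $\tilde G\in\mathbb G$ with matrix $\tilde B$, and an edge $k\to j$ of $\tilde G$. By the uniqueness noted after Lemma 2, deleting this edge leaves a graph in $\mathbb G$ exactly when $\tilde B_{jk}=0$. The deletion changes the score by

$$\lambda+\frac n2\log(1-\hat\rho^2),\tag{4}$$

where $\hat\rho$ is the partial correlation of $j$ and $k$ given the other parents of $j$, computed from $\hat\Sigma$.

Every convex combination of the $\Sigma^e$ has the form (1), with coefficient matrix $\tilde B$ and a diagonal noise covariance. The corresponding partial correlation therefore vanishes exactly when $\tilde B_{jk}=0$. This applies both to $\sum_e(n_e/n)\Sigma^e$ and to its limit.

If $\tilde B_{jk}=0$, then $\hat\rho=O_P(n^{-1/2})$, so (4) equals $\lambda-O_P(1)$. Otherwise, $\hat\rho$ has a nonzero limit, so (4) divided by $n$ has a negative limit. There are finitely many graphs and edges. Hence, with probability tending to one, a deletion from a graph in $\mathbb G$ improves the score exactly when the result lies in $\mathbb G$. On this event, Theorem 2 shows that the search never leaves $\mathbb G$.

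Now assume order-faithfulness, and suppose the current class $C$ differs from $\Pi\text{-MEC}(G)$. By Theorem 3, a graph $\tilde G\in C$ has more edges than $G$. The sequence of Lemma 6 therefore contains an addition. The graph just after the last addition belongs to $C$, and the graph just before it belongs to $\mathbb G$. So an improving deletion is available. Each step removes an edge, so the search terminates, and it can do so only at $\Pi\text{-MEC}(G)$. ∎

## Appendix B. Proof of Theorem 4

**The hypotheses.** Let $\omega\in\{2,11\}$ be the variance of $\epsilon_2$. The covariance matrix of model (3) is

$$\Sigma(\omega)=\begin{pmatrix}100&100&200\\100&100+\omega&200+\omega\\200&200+\omega&401+\omega\end{pmatrix}.$$

The off-diagonal entries of its inverse are $1-1/\omega$, $-1$ and $-1$. No marginal or partial correlation vanishes, so both distributions are faithful. Condition (A1) holds because there is one target. The edges $1\to2$ and $2\to3$ are crossing, so the model is identifiable by Corollary 1, and (A2) holds. Finally, $G$ is the only complete DAG with $\mathrm{PA}(2)=\{1\}$.

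**The score.** Fix $\mathcal J$. For a node $i$ with parent set $Z$, let $v_e(b)$ be the variance of $X^e_i-b^TX^e_Z$, and define

$$u_i(Z)=\begin{cases}\min_b\ \tfrac12\big(v_0(b)+v_1(b)\big),& i\notin\mathcal J,\\[3pt] \min_b\ \sqrt{v_0(b)\,v_1(b)},& i\in\mathcal J.\end{cases}$$

Let $\hat u_i(Z)$ be the sample version. After maximizing over the noise variances, the GnIES score of $\tilde G$ is

$$-\frac n2\log\prod_i\hat u_i\big(\mathrm{PA}_{\tilde G}(i)\big)-\lambda\|\tilde G\|_0,$$

up to a term that does not depend on $\tilde G$.

Each $v_e(b)$ is a positive definite quadratic form in $(1,-b)$. A small change of the covariance matrices thus changes it by a factor close to $1$, uniformly in $b$. So $u_i(Z)$ is continuous in these matrices. The strict inequalities below therefore hold for the sample versions with probability tending to one, and they survive small perturbations of the model.

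Call $u_i(Z)/u_i(Z\cup\{k\})$ the *gain* of inserting $k\to i$. All insertions carry the same penalty, so the forward phase either takes an insertion of largest gain or stops.

**The gains.** If $i$ has no parents yet, the gain of $k\to i$ is as follows.

| $\{k,i\}$ | $i\notin\mathcal J$ | $i\in\mathcal J$ |
|---|---|---|
| $\{1,2\}$ | $106.5/6.5\approx16.4$ | less than $23$ |
| $\{1,3\}$ | $407.5/7.5\approx54.3$ | more than $66$ |
| $\{2,3\}$ | $106.5\cdot407.5/756.5\approx57.4$ | more than $66$ |

For $i\notin\mathcal J$, the number $u_i(Z)$ is a residual variance of $\Sigma(6.5)$. The principal minors of this matrix on $\{1,2\}$, $\{1,3\}$ and $\{2,3\}$ are $650$, $750$ and $756.5$, and its determinant is $650$. This gives the middle column.

For $i\in\mathcal J$, the values of $u_i(\emptyset)$ for $i=1,2,3$ are $100$, $\sqrt{102\cdot111}$ and $\sqrt{403\cdot412}$. Minimizing $v_0$ and $v_1$ separately bounds both gains in the first row by $\sqrt{102\cdot111/22}<23$. For $k\in\{1,2\}$, the variable $X_3-2X_k=\epsilon_3\pm\epsilon_2$ has variances $3$ and $12$, with geometric mean $6$. Hence

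$$u_3(\{k\})\le6\ \text{ if }3\in\mathcal J,\qquad u_k(\{3\})\le\tfrac32\ \text{ if }k\in\mathcal J.\tag{5}$$

This gives the remaining entries.

**Proof of (i).** If $\mathcal J=\emptyset$, the output is a whole Markov equivalence class, and $\{G\}$ is not one. Let $\mathcal J\ne\emptyset$. An edge that touches $\mathcal J$ keeps its orientation until it is deleted, and no insertion follows a deletion. Node $3$ is a sink of the complete DAG $G$. It therefore suffices to show that, unless it stops earlier with an incomplete graph, the forward phase inserts an edge that points out of $3$ and touches $\mathcal J$.

If $3\notin\mathcal J$, the table shows that the first insertion is $3\to i$ with $i\in\mathcal J$.

If $3\in\mathcal J$, the first insertion touches $3$. If it points out of $3$, we are done. Otherwise it is $k\to3$. Let $l$ be the remaining node. Since $u_3(\{1,2\})=1$, inserting $l\to3$ next has gain at most $6$ by (5). An edge between $k$ and $l$ has gain below $23$, whereas $3\to l$ has gain above $54$. So the second insertion is $3\to l$.

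**Proof of (ii).** Let $\mathcal J=\{2\}$. The first insertion is $3\to2$. The variance of $X_2$ given $(X_1,X_3)$ is $\omega/(\omega+1)$, so

$$u_2(\{1,3\})\ge\sqrt{\tfrac23\cdot\tfrac{11}{12}}>0.78.$$

By (5), adding $1$ as a second parent of $2$ has gain below $1.93$. The second insertion therefore joins $1$ and $3$, with gain above $54$, and leads to the class $1-3\to2$. Inserting $2\to1$ now forces $3\to1$ and has gain

$$\frac{u_1(\{3\})}{u_1(\{2,3\})}=\frac{750}{407.5}\cdot\frac{756.5}{650}>2.14.$$

This exceeds the gain of $1\to2$. All three chosen gains exceed $1$ and $\lambda=o(n)$, so the insertions are made. The result has the edges $3\to2$, $2\to1$ and $3\to1$, and it is alone in its class.

Deleting one of these edges multiplies $\prod_iu_i$ by more than $66$, $2.14$ or $7$, respectively. So no deletion is made.

For the returned graph,

$$\prod_iu_i\le407.5\cdot1.5\cdot\frac{650}{756.5}<526.$$

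Reversing $3\to2$ gives the product $\sqrt{102\cdot111}\cdot650/106.5>649$. Reversing $2\to1$ gives $750\,u_2(\{1,3\})>585$. Reversing $3\to1$ creates a cycle. So no reversal improves the score, although the true graph has the smaller product $100\sqrt{22}<470$. ∎

## Appendix C. Discussion of Model Truthfulness

Gamella et al. conjectured that faithfulness implies (A2). Theorem 1(iii) confirms that $M_{ii}\neq 0$ at every node that forms a block by itself. At other nodes this can fail.

**Proposition 2.** *There is a faithful model that satisfies (A1) and violates (A2).*

*Proof.* With unit noise variances, let

$$X_1=\epsilon_1,\qquad X_2=2X_1+\epsilon_2,\qquad X_3=-X_1+X_2+\epsilon_3.$$

Then

$$\Sigma=\begin{pmatrix}1&2&1\\2&5&3\\1&3&3\end{pmatrix},\qquad\Sigma^{-1}=\begin{pmatrix}6&-3&1\\-3&2&-1\\1&-1&1\end{pmatrix}.$$

No entry vanishes, so the distribution is faithful to the complete DAG. Regression in the order $3,2,1$ gives the residuals

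$$\begin{aligned}\tilde\epsilon_3&=X_3=\epsilon_1+\epsilon_2+\epsilon_3,\\ \tilde\epsilon_2&=X_2-X_3=\epsilon_1-\epsilon_3,\\ \tilde\epsilon_1&=X_1-\tfrac12X_2+\tfrac16X_3=\tfrac16(\epsilon_1-2\epsilon_2+\epsilon_3).\end{aligned}$$

They are uncorrelated, so they define an equivalent model. Since $\tilde\epsilon=M\epsilon$ and $\tilde\epsilon_2$ does not involve $\epsilon_2$, we have $M_{22}=0$.

With one environment, (A1) is vacuous. For an example with two environments, add an isolated fourth variable and change only its variance. ∎

## References

Chickering, D. M. (1995). A transformational characterization of equivalent Bayesian network structures. *UAI*.

Chickering, D. M. (2002). Optimal structure identification with greedy search. *JMLR* 3, 507–554.

Gamella, J. L., Taeb, A., Heinze-Deml, C. and Bühlmann, P. (2022). Characterization and greedy learning of Gaussian structural causal models under unknown interventions. arXiv:2211.14897. Numbering follows the revised version.

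Ghassami, A., Salehkaleybar, S., Kiyavash, N. and Zhang, K. (2017). Learning causal structures using regression invariance. *NeurIPS*.

Hauser, A. and Bühlmann, P. (2012). Characterization and greedy learning of interventional Markov equivalence classes of directed acyclic graphs. *JMLR* 13, 2409–2464.

Hoyer, P. O., Hyvärinen, A., Scheines, R., Spirtes, P., Ramsey, J., Lacerda, G. and Shimizu, S. (2008). Causal discovery of linear acyclic models with arbitrary distributions. *UAI*.

Jaber, A., Kocaoglu, M., Shanmugam, K. and Bareinboim, E. (2020). Causal discovery from soft interventions with unknown targets: characterization and learning. *NeurIPS*.

Kagan, A. M., Linnik, Yu. V. and Rao, C. R. (1973). *Characterization Problems in Mathematical Statistics*. Wiley.

Montagna, F. and Locatello, F. (2026). Causal learning with the invariance principle. arXiv:2605.13589.

Parra, L. and Sajda, P. (2003). Blind source separation via generalized eigenvalue decomposition. *JMLR* 4, 1261–1269.

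Pearl, J. (1988). *Probabilistic Reasoning in Intelligent Systems*. Morgan Kaufmann.

Raskutti, G. and Uhler, C. (2018). Learning directed acyclic graph models based on sparsest permutations. *Stat* 7, e183.

Rathod, A., Belsare, S., Nautiyal, S. K., Laad, D. and Kumaraguru, P. (2026). Sample complexity of causal identification with temporal heterogeneity. arXiv:2602.06899.

Rothenhäusler, D., Heinze, C., Peters, J. and Meinshausen, N. (2015). BackShift: learning causal cyclic graphs from unknown shift interventions. *NeurIPS*.

Shimizu, S., Hoyer, P. O., Hyvärinen, A. and Kerminen, A. (2006). A linear non-Gaussian acyclic model for causal discovery. *JMLR* 7, 2003–2030.

Squires, C., Wang, Y. and Uhler, C. (2020). Permutation-based causal structure learning with unknown intervention targets. *UAI*.

Tian, J. and Pearl, J. (2001). Causal discovery from changes. *UAI*.

Wang, Y., Solus, L., Yang, K. and Uhler, C. (2017). Permutation-based causal inference algorithms with interventions. *NeurIPS*.

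Wu, J. and Drton, M. (2023). Partial homoscedasticity in causal discovery with linear models. arXiv:2308.08959.

Xu, T., Taeb, A., Küçükyavuz, S. and Shojaie, A. (2026). Mixed-integer programming for causal discovery with unknown hard-intervention targets. arXiv:2611.01267.

Yang, K., Katcoff, A. and Uhler, C. (2018). Characterizing and learning equivalence classes of causal DAGs under interventions. *ICML*.

Yang, Y., Salehkaleybar, S. and Kiyavash, N. (2024). Learning unknown intervention targets in structural causal models from heterogeneous data. *AISTATS*.
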